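\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\stext}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Reduction of discrete mechanical systems with isotropy]
{Lagrangian reduction of nonholonomic discrete mechanical systems with isotropy}
\author{Claude}
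\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this paper we extend the lagrangian reduction and reconstruction
  of nonholonomic discrete mechanical systems, forced or not, from
  principal bundles to arbitrary Lie group actions. When the isotropy
  groups act on the variational constraints with compact orbits, as
  happens for every proper action, the reduced dynamics is governed by
  a minimax principle and, equivalently, by horizontal, vertical and
  isotropy equations. The last ones are polynomial, rather than
  linear, in the lagrangian and the force. We prove that their degree
  is the lowest possible for every proper action, and that the
  condition on the isotropy representations cannot be weakened.
\end{abstract}

\maketitle

\section{Introduction}

Using the symmetries of a mechanical system to describe its motion
with fewer variables is one of the classical methods of mechanics. In
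its lagrangian form, the method transfers a variational principle to a
space of orbits; for nonholonomic systems on principal bundles this is
done by H.~Cendra et al. in~\cite{CMR}. When the symmetry group does
not act freely the space of orbits may be singular. For continuous
time systems this situation is the subject of an extensive theory
(see, for instance,~\cite{SL,CDS}).

Discrete mechanical systems replace velocities by pairs of
configurations and are the basis of variational integrators~\cite{MW}.
Their nonholonomic version is due to J.~Cort\'es and
S.~Mart\'inez~\cite{CM}. Reduction of such systems on Lie groups was
carried out by Y.~Fedorov and D.~Zenkov in~\cite{FZ} and by
R.~McLachlan and M.~Perlmutter in~\cite{MP}. For a principal bundle
$Q\to Q/G$, J.~Fern\'andez, C.~Tori and M.~Zuccalli prove
in~\cite[Thm.~5.11]{FTZ} that a discrete curve is a trajectory if and
only if its image in a model of $(Q\times Q)/G$ satisfies a reduced
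variational principle or, equivalently, a set of horizontal and
vertical equations. Their model uses a variant of the discrete
connections of M.~Leok et al.~\cite{LMW}. That theorem has been
extended to reduction by stages in~\cite{FTZs} and adapted to forced
unconstrained systems by M.~Caruso et al. in~\cite{CFTZ}. A treatment
without connections, in the groupoid setting of
A.~Weinstein~\cite{Wei}, is given by D.~Iglesias et al.
in~\cite{IMMM}. In all these works, reduction by a group requires a
free and proper action. Discrete moving frames~\cite{MMW,WH} allow
isotropy on $Q$, but they work on open subsets of a power of $Q$ where
the action is free.

Freeness excludes examples as basic as a particle in a central field
in $\R^3$ or a homogeneous rolling ball with its full symmetry
group. It is not a merely technical hypothesis. For the free particle
on $\R$ with symmetry $q\mapsto -q$, the discrete curves $(-1,0,1)$
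and $(-1,0,-1)$ have the same image in $(Q\times Q)/G$, and only the
first one is a trajectory. Thus the equivalence of~\cite{FTZ} is false
as stated. The right problem is to characterize the images of
trajectories and then to find which of their lifts are trajectories.

The purpose of this work is to solve that problem. Let $\D\subset TQ$
be the variational constraints. To each orbit $r=Gq$ we attach the
least degree $\beta(r)$ in which the invariant polynomials of the
isotropy group $G_q$ separate its orbits in $\D_q^*$. This number is
finite for all proper actions and equals $1$ for all free ones. We
obtain the following results.
\begin{itemize}
\item For every action, the images of trajectories are characterized
  by a reduced variational principle. If $\beta$ is finite, they are
  also characterized by a minimax principle that involves no auxiliary
  unknowns, and by equations of degree at most $\beta$ in the reduced
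  lagrangian and force (Theorem~\ref{th:main}). There is no hypothesis
  on the regularity of the system, on the size of the steps or on the
  position of $\D$ relative to the orbits, and trajectories may change
  orbit type.
\item For proper actions, $\dim(Q/G)+2\rank\D+1$ smooth equations
  describe the reduced dynamics on all the strata at once
  (Theorem~\ref{th:global}).
\item For every action, we describe all the trajectories over a given
  reduced one (Theorem~\ref{th:reconstruction}).
\item For every proper action, every invariant $\D$ and every orbit
  $r$, no equations of degree less than $\beta(r)$ describe the
  reduced dynamics of all symmetric systems (Theorem~\ref{th:degree}
  and Corollary~\ref{cor:degree}). This is already so for unforced
  systems if, for instance, $Q$ is connected and the action is free at
  one point. Every representation with $\beta=\infty$ occurs in an
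  example that admits no continuous reduced equations
  (Proposition~\ref{prop:noncompact}).
\end{itemize}
The equations of~\cite{FTZ,FTZs,CFTZ,IMMM} are linear in the
lagrangian and the force, so the last item shows that they cannot keep
that form when $\beta>1$.

Some of our tools come from other subjects. The number $\beta$ is a
real version of the degree bound for separating invariants
(see~\cite{DK,KK}). The minimax principle rests on the fact that
orbits are separated by their support functions, which underlies the
max filters of J.~Cahill et al.~\cite{CIMP}. The count of equations
uses a general position argument of Whitney type, familiar for
separating invariants (see~\cite{DG}). The lower bound combines the
restriction theorem of D.~Luna and R.~Richardson~\cite{LR} with a
lemma on measures with equal moments (Lemma~\ref{le:moments}), for
which we know no earlier reference.

\vskip 0.3cm

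The material is arranged as follows. Section~\ref{sec:systems} fixes
the setting and Section~\ref{sec:tools} introduces the reduced
objects. The reduction theorem is proved in
Section~\ref{sec:variations}, and the global form of its equations in
Section~\ref{sec:global}. Section~\ref{sec:reconstruction} deals with
reconstruction and Section~\ref{sec:optimality} with optimality. In
Section~\ref{sec:cases} we specialize the equations to principal
bundles, recovering those of~\cite{FTZ}, and to homogeneous spaces.

\section{Discrete mechanical systems and group actions}
\label{sec:systems}

In this section we recall the systems under study and the facts about
proper actions that will be needed. Manifolds are Hausdorff and second
countable.

\subsection{Symmetric discrete mechanical systems}

\begin{definition}
  A \emph{(forced, nonholonomic) discrete mechanical system} is a
  tuple $(Q,L_d,\D,\D_d,f_d)$, where $Q$ is a manifold, $L_d$ is a
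  smooth function on $Q\times Q$, $\D\subset TQ$ is a subbundle of
  rank $n\geq1$, $\D_d$ is a subset of $Q\times Q$ and $f_d$ is a
  $1$-form on $Q\times Q$. We write
  \[
    \alpha:=dL_d+f_d .
  \]
  A discrete curve $q_\cdot=(q_0,\ldots,q_N)$ is a \emph{trajectory}
  if $(q_k,q_{k+1})\in\D_d$ for all $k$ and
  $\sum_{k=0}^{N-1}\alpha(\delta q_k,\delta q_{k+1})=0$ whenever
  $\delta q_k\in\D_{q_k}$ for all $k$, $\delta q_0=0$ and
  $\delta q_N=0$.
\end{definition}

Define the Legendre maps $\F^\pm:Q\times Q\to\D^*$ by
\[
  \F^+(q_0,q_1)(v_1):=\alpha(0_{q_0},v_1)\stext{and}
  \F^-(q_0,q_1)(v_0):=-\alpha(v_0,0_{q_1})
\]
for $v_j\in\D_{q_j}$. Varying one point at a time, we see that a curve
that satisfies the kinematic constraints $\D_d$ is a trajectory if and
only if
\begin{equation}\label{eq:dla}
  \F^+(q_{k-1},q_k)=\F^-(q_k,q_{k+1})\stext{for}1\leq k\leq N-1 .
\end{equation}
These are the discrete Lagrange--D'Alembert equations.

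\begin{definition}
  A Lie group $G$ acting smoothly on $Q$ is a \emph{symmetry group} of
  the system if $\D$ is invariant under the lifted action and $L_d$,
  $\D_d$ and $f_d$ are invariant under the diagonal action.
\end{definition}

The action is not required to be free or proper. All actions are
denoted by juxtaposition, $G_m$ is the isotropy group of a point $m$,
$X^K$ is the set of points of $X$ fixed by $K$, and $\pi:Q\to Q/G$ is
the quotient map. For a symmetry group, $\F^+$ and $\F^-$ are
equivariant.

\begin{example}\label{ex:ball}
  A homogeneous ball of unit radius rolling on the plane
  $\R^2=e_3^\perp\subset\R^3$ has $Q:=\R^2\times SO(3)$ and
  \[
    \D_{(a,A)}:=\{(\omega\times e_3,\omega^\times A):\omega\in\R^3\}
    \simeq\R^3,
  \]
  where $\omega^\times$ is the matrix of $\omega\times\cdot\,$. Given a
  pair of configurations, let $b:=a_1-a_0$, $\Omega:=A_1A_0^{-1}$ and
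  $w^\times:=(\Omega-\Omega^T)/2$. For constants $m,I>0$ we take
  $f_d:=0$,
  \[
    L_d:=\frac m2|b|^2-\frac I2\tr\Omega\stext{and}
    \D_d:=\{b=w\times e_3,\ \tr\Omega>1\}.
  \]
  The group $G:=SE(2)\times SO(3)$ acts by
  $(T,c,B)(a,A):=(Ta+c,TAB^{-1})$, where $T$ is a rotation about
  $e_3$, and is a symmetry group. The action is transitive and proper.
  Each isotropy group is a circle that rotates $\omega$ about $e_3$,
  so the action is nowhere free.
\end{example}

\subsection{Proper actions}\label{sec:proper}

Let $G$ act properly on a manifold $M$. We use the following standard
facts (see~\cite{Pal} and~\cite[Ch.~2]{DuK}). The space $M/G$ is
Hausdorff and paracompact, $M$ has an invariant riemannian metric, and
each $K:=G_m$ is compact. If $B$ is a small ball around $0$ in
$T_m(Gm)^\perp$, then $[g,w]\mapsto g\exp_m(w)$ is a diffeomorphism
from $G\times_KB$ onto an open set, called a \emph{tube}. The isotropy
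groups of the points of the \emph{slice} $S_m:=\exp_m(B)$ are
subgroups of $K$ and fall into finitely many conjugacy classes of
$K$. If $E\to M$ is a $G$-vector bundle, radial parallel transport for
a $K$-invariant connection identifies $E|_{S_m}$ with $S_m\times E_m$
as $K$-vector bundles.

\begin{lemma}\label{le:extension}
  Let $U$ be an invariant neighborhood of $m$.
  \begin{enumerate}
  \item Every element of $(E_m)^K$ is the value at $m$ of an invariant
    smooth section of $E$ supported in $U$.
  \item Every element of $(T_m^*M)^K$ that vanishes on $T_m(Gm)$ is
    the differential at $m$ of an invariant smooth function supported
    in $U$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\chi$ be a radial bump function on $B$, with small support and
  equal to $1$ near $0$. Multiply by $\chi$ the constant section in
  the first case, and the linear function on $B$ in the second. The
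  result is $K$-invariant, so it extends to an invariant object on the
  tube. Extend it by zero to $M$.
\end{proof}

\section{Some reduced tools}\label{sec:tools}

In this section we construct the objects that appear in the reduction
theorem. They depend only on the action and on $\D$.

\subsection{Reduced curves and junctions}

Let $R:=(Q\times Q)/G$, with points $[q_0,q_1]$, and let
$\pi_1,\pi_2:R\to Q/G$ be induced by the two projections. A function
on $R$ is called \emph{smooth} if its pullback to $Q\times Q$ is
smooth. Thus $L_d$ induces a smooth function $\hat L_d$ on $R$. We
also set $\hat\D_d:=\D_d/G$.

\begin{definition}
  A pair $(x,y)\in R\times R$ is \emph{composable over} $r\in Q/G$ if
  $\pi_2(x)=\pi_1(y)=r$. A \emph{reduced curve} is a sequence
  $x_\cdot=(x_0,\ldots,x_{N-1})$ in $R$ such that each $(x_{k-1},x_k)$
  is composable over some $r_k$. It is the \emph{reduction} of
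  $q_\cdot$, and $q_\cdot$ is a \emph{lift} of it, if
  $x_k=[q_k,q_{k+1}]$ for all $k$. A \emph{junction} of a composable
  pair $(x,y)$ is a class $[q_0,q_1,q_2]\in Q^3/G$ with $[q_0,q_1]=x$
  and $[q_1,q_2]=y$.
\end{definition}

\begin{lemma}\label{le:junctions}
  Every composable pair can be written as $x=[q_0,q]$,
  $y=[q,q_2]$. Its junctions are the classes $[q_0,q,hq_2]$ with
  $h\in G_q$, and they correspond bijectively to the double cosets
  $G_{(q_0,q)}\backslash G_q/G_{(q,q_2)}$.
\end{lemma}

\begin{proof}
  The first claim follows by translating a representative of $y$. Any
  junction has a representative $(q_0,q,q_2')$, and $[q,q_2']=y$ means
  that $q_2'\in G_qq_2$. Last, $h$ and $h'$ give the same junction if
  and only if $ghq_2=h'q_2$ for some $g\in G_{(q_0,q)}$.
\end{proof}

For a free action the junction is unique, which is what makes $R$ a
groupoid. In general, the reduced curve does not record how
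consecutive steps are joined.

\subsection{Reduced displacements}

For $x\in R$, let $E_x$ be the quotient of
$\bigoplus_{m\in x}T_m(Q\times Q)$ by the span of all the differences
$gw-w$, and let $\cl{w}$ be the class of a tangent vector $w$. This
vector space is a quotient of each $T_m(Q\times Q)$ with $m\in x$. For
a principal bundle it is the fiber of $T(Q\times Q)/G$ over $x$. Every
invariant $1$-form induces a linear form on $E_x$. In particular,
$\alpha$ induces $\hat\alpha=d\hat L_d+\hat f_d$.

\begin{definition}
  A \emph{reduced displacement} at $r\in Q/G$ is a point $u$ of $\D/G$
  over $r$. If $x=[q_0,q]$ and $y=[q,q_2]$ with $\pi(q)=r$, the sets of
  variations \emph{induced} by $u$ are
  \begin{align*}
    \Delta^+(x,u)&:=\{\cl{0_{q_0},v}:v\in\D_q,\ [v]=u\}\subset E_x,\\
    \Delta^-(y,u)&:=\{\cl{v,0_{q_2}}:v\in\D_q,\ [v]=u\}\subset E_y.
  \end{align*}
  The space of variations \emph{allowed} by a junction
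  $z=[q_0,q,q_2]$ is
  \[
    \hat\D_z:=\{(\cl{0_{q_0},v},\cl{v,0_{q_2}}):v\in\D_q\}
    \subset E_x\oplus E_y .
  \]
\end{definition}

Since $\cl{gw}=\cl{w}$, these sets do not depend on the
representatives.

We view the elements of $\Sym^j(\D_q)$ as homogeneous polynomials of
degree $j$ on $\D_q^*$. Given $P\in\Sym^j(\D_q)^{G_q}$ and $x,y$ as
above, let
\[
  P_x^+\in\Sym^j(E_x)\stext{and}P_y^-\in\Sym^j(E_y)
\]
be the images of $P$ under the linear maps $v\mapsto\cl{0_{q_0},v}$
and $v\mapsto-\cl{v,0_{q_2}}$. Another choice of $q_0$ or $q_2$
composes these maps with an element of $G_q$, which fixes $P$. Hence
$P_x^+$ and $P_y^-$ depend only on $x$, $y$ and the $G$-orbit of
$P$. They are polynomials on $E_x^*$ and $E_y^*$ and, by construction,
\begin{equation}\label{eq:P}
  P_x^+(\hat\alpha)=P(\F^+(q_0,q))\stext{and}
  P_y^-(\hat\alpha)=P(\F^-(q,q_2)).
\end{equation}

\subsection{The isotropy degree}

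For a linear action of a group $K$ on a finite dimensional real vector
space $V$, let $\beta(K,V)$ be the least $d\geq1$ such that the
invariant polynomials of degree at most $d$ separate the orbits, or
$\infty$ if there is no such $d$. Let
\[
  \mathcal O(K,V):=\{(p,hp):p\in V,\ h\in K\}\subset V\times V
\]
be the orbit relation.

\begin{lemma}\label{le:beta}
  The following conditions are equivalent.
  \begin{enumerate}
  \item\label{it:compact} All the orbits are compact.
  \item\label{it:finite} $\beta(K,V)<\infty$.
  \item\label{it:closed} $\mathcal O(K,V)$ is closed.
  \end{enumerate}
  When they hold, $V$ has an invariant inner product. Moreover,
  $\beta(K,V)=1$ if and only if the action is trivial.
\end{lemma}

\begin{proof}
  \ref{it:compact} $\Rightarrow$ \ref{it:finite}. The image of $K$ in
  $GL(V)$ is a bounded group, so its closure $\bar K$ is a compact
  group. It has the same orbits as $K$, because these are closed.
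  Averaging over $\bar K$ gives an invariant inner product. Averaging
  a polynomial that is close to $0$ on one orbit and to $1$ on another
  gives an invariant that separates them. Finally, the invariants of
  the compact group $\bar K$ form a finitely generated algebra, by
  Hilbert's theorem.

  \ref{it:finite} $\Rightarrow$ \ref{it:closed} is clear.

  \ref{it:closed} $\Rightarrow$ \ref{it:compact}. The orbits are
  closed. If $|h_ip|\to\infty$ for some norm, a subsequence of
  $(p,h_ip)/|h_ip|\in\mathcal O(K,V)$ converges to $(0,p')$ with
  $p'\neq0$, which is impossible. So the orbits are bounded.

  For the last claim, notice that no invariant of degree at most $1$
  separates $hp-p$ from $0$, so $\beta(K,V)=1$ forces $hp=p$. The
  converse is immediate.
\end{proof}

\begin{definition}
  The \emph{isotropy degree} at $r=\pi(q)$ is
  $\beta(r):=\beta(G_q,\D_q^*)$.
\end{definition}

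It is finite whenever $G_q$ is compact, in particular for proper
actions and for free actions. Every positive integer occurs: for the
rotations of $\mathbb C$ by the $j$-th roots of unity and
$\D=T\mathbb C$, we have $\beta(0)=j$, because $z^j$ separates the
orbits while the invariants of lower degree are polynomials in
$|z|^2$.

When $\beta(r)<\infty$ we decompose
\begin{equation}\label{eq:splitting}
  \D_q=\mathcal H_q\oplus\mathcal S_q\oplus\mathcal N_q ,
\end{equation}
where $\mathcal S_q:=\D_q^{G_q}\cap T_q(Gq)$, $\mathcal H_q$ is any
complement of $\mathcal S_q$ in $\D_q^{G_q}$, and $\mathcal N_q$ is
the orthogonal complement of $\D_q^{G_q}$ for an invariant inner
product. The action carries~\eqref{eq:splitting} unambiguously to the
other points of the orbit. We do not need any continuity with respect
to $r$.

\begin{example}\label{ex:ball-beta}
  In Example~\ref{ex:ball}, $Q/G$ is a point and $R$ is the set of
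  pairs $(b,\Omega)$ modulo $(b,\Omega)\sim(Tb,T\Omega T^{-1})$. We have
  $\mathcal H=\{0\}$, $\mathcal S=\R e_3$, $\mathcal N=e_3^\perp$ and
  $\beta=2$. On $\D_d$ the vector $w$ determines $b$ and $\Omega$, so
  the points of $\hat\D_d$ are parametrized by $w^3$ and
  $\varrho:=(w^1)^2+(w^2)^2$.
\end{example}

\section{Reduced variations and reduced dynamics}\label{sec:variations}

In this section we characterize the reductions of trajectories. A
\emph{variation with vanishing end points} of a reduced curve
$x_\cdot$ consists of vectors $\delta_k^+\in E_{x_{k-1}}$ and
$\delta_k^-\in E_{x_k}$ for $1\leq k\leq N-1$. We set
$\delta x_k:=\delta_k^-+\delta_{k+1}^+$, where $\delta_0^-:=0$ and
$\delta_N^+:=0$. With $\hat S_d(x_\cdot):=\sum_k\hat L_d(x_k)$, the
\emph{virtual work} of the variation is
\[
  \mathcal W(\delta^+_\cdot,\delta^-_\cdot):=
  d\hat S_d(x_\cdot)(\delta x_\cdot)+\sum_{k=0}^{N-1}\hat f_d(\delta x_k)
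  =\sum_{k=1}^{N-1}\big(\hat\alpha(\delta_k^+)+\hat\alpha(\delta_k^-)\big).
\]

\begin{theorem}\label{th:main}
  Let $G$ be a symmetry group of $(Q,L_d,\D,\D_d,f_d)$ and let
  $x_\cdot$ be a reduced curve with $x_k\in\hat\D_d$ for all
  $k$. Then statements~\ref{it:lift} and~\ref{it:junction} below are
  equivalent. If $\beta(r_k)<\infty$ for $1\leq k\leq N-1$, in
  particular if the action is proper or free, all four statements are
  equivalent.
  \begin{enumerate}
  \item\label{it:lift} $x_\cdot$ is the reduction of a trajectory.
  \item\label{it:junction} There are junctions $z_k$ of
    $(x_{k-1},x_k)$ such that
    $\mathcal W(\delta^+_\cdot,\delta^-_\cdot)=0$ whenever
    $(\delta_k^+,\delta_k^-)\in\hat\D_{z_k}$ for all $k$.
  \item\label{it:minimax} For all reduced displacements $u_k$ at
    $r_k$, $1\leq k\leq N-1$,
    \begin{equation}\label{eq:minimax}
      \max_{\delta_k^+\in\Delta^+(x_{k-1},u_k)}\
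      \min_{\delta_k^-\in\Delta^-(x_k,u_k)}
      \mathcal W(\delta^+_\cdot,\delta^-_\cdot)=0 .
    \end{equation}
  \item\label{it:equations} For $1\leq k\leq N-1$ and a point
    $q\in\pi^{-1}(r_k)$, the equation
    \begin{equation}\label{eq:reduced}
      P^+_{x_{k-1}}(d\hat L_d+\hat f_d)=P^-_{x_k}(d\hat L_d+\hat f_d)
    \end{equation}
    holds for
    \begin{itemize}
    \item all $P\in\mathcal H_q$ (horizontal equations),
    \item all $P\in\mathcal S_q$ (vertical equations) and
    \item all $P\in\Sym^j(\mathcal N_q)^{G_q}$ with
      $2\leq j\leq\beta(r_k)$ (isotropy equations).
    \end{itemize}
  \end{enumerate}
\end{theorem}

\begin{proof}
  The Legendre maps induce maps $\hat\F^\pm:R\to\D^*/G$. We show that
  each statement is equivalent to
  \begin{equation}\label{eq:orbit}
    \hat\F^+(x_{k-1})=\hat\F^-(x_k)\stext{for}1\leq k\leq N-1 .
  \end{equation}
  For each $k$ separately, write $x_{k-1}=[a_k,m_k]$ and
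  $x_k=[m_k,b_k]$, and let
  \[
    K_k:=G_{m_k},\qquad p_k^+:=\F^+(a_k,m_k),\qquad p_k^-:=\F^-(m_k,b_k).
  \]
  Both covectors are based at $m_k$, so~\eqref{eq:orbit} says that
  $p_k^+\in K_kp_k^-$ for all $k$.

  \ref{it:lift} $\Leftrightarrow$ \eqref{eq:orbit}. Passing to the
  quotient in~\eqref{eq:dla} gives~\eqref{eq:orbit}. Conversely,
  assume~\eqref{eq:orbit} and let $(q_0,\ldots,q_k)$, with
  $1\leq k<N$, be a trajectory that lifts $(x_0,\ldots,x_{k-1})$. For
  $k=1$, any representative of $x_0$ will do. Write $x_k=[q_k,b]$. By
  \eqref{eq:orbit} there is $h\in G_{q_k}$ with
  \begin{equation}\label{eq:step}
    \F^+(q_{k-1},q_k)=h\,\F^-(q_k,b)=\F^-(q_k,hb).
  \end{equation}
  For $q_{k+1}:=hb$, the pair $(q_k,q_{k+1})$ represents $x_k$, hence
  lies in $\D_d$, and~\eqref{eq:dla} holds at $k$. Induction gives a
  trajectory that lifts $x_\cdot$.

  \ref{it:junction} $\Leftrightarrow$ \eqref{eq:orbit}. By
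  Lemma~\ref{le:junctions}, the possible junctions are
  $z_k=[a_k,m_k,h_kb_k]$ with $h_k\in K_k$. On the allowed variation
  defined by vectors $v_k\in\D_{m_k}$ we have
  \[
    \mathcal W=\sum\nolimits_k(p_k^+-h_kp_k^-)(v_k).
  \]
  This vanishes for all $v_\cdot$ if and only if $p_k^+=h_kp_k^-$ for
  all $k$.

  From now on, all the $\beta(r_k)$ are finite. By
  Lemma~\ref{le:beta}, we can identify $\D_{m_k}$ with its dual using
  a $K_k$-invariant inner product, and the orbits of $K_k$ in this
  space are compact.

  \ref{it:minimax} $\Leftrightarrow$ \eqref{eq:orbit}. Let
  $\sigma_k^\pm(v):=\max_{h\in K_k}p_k^\pm\cdot hv$. If $u_k=[v_k]$
  with $v_k\in\D_{m_k}$, the values of $\hat\alpha$ on
  $\Delta^+(x_{k-1},u_k)$ are the numbers $p_k^+\cdot hv_k$, and its
  values on $\Delta^-(x_k,u_k)$ are the numbers $-p_k^-\cdot hv_k$.
  So the extrema in~\eqref{eq:minimax} are attained and its left hand
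  side is $\sum_k(\sigma_k^+(v_k)-\sigma_k^-(v_k))$. Taking all the
  $v_k$ but one equal to zero, we see that statement~\ref{it:minimax}
  means $\sigma_k^+=\sigma_k^-$ for all $k$. This holds if
  $p_k^+\in K_kp_k^-$. Conversely, if $\sigma_k^+=\sigma_k^-$, then
  \[
    |p_k^+|^2=\sigma_k^+(p_k^+)=\sigma_k^-(p_k^+)
    =\sigma_k^+(p_k^-)=\sigma_k^-(p_k^-)=|p_k^-|^2 ,
  \]
  where the middle equality uses the invariance of the inner product.
  Therefore
  \[
    \min_{h\in K_k}|p_k^+-hp_k^-|^2
    =|p_k^+|^2-2\sigma_k^+(p_k^-)+|p_k^-|^2=0 .
  \]

  \ref{it:equations} $\Leftrightarrow$ \eqref{eq:orbit}. We may take
  $q=m_k$. By~\eqref{eq:P}, equation~\eqref{eq:reduced} reads
  $P(p_k^+)=P(p_k^-)$, so it follows from~\eqref{eq:orbit}. For the
  converse, since $G_q$ fixes $\mathcal H_q\oplus\mathcal S_q$
  pointwise,
  \[
    \Sym(\D_q)^{G_q}=\Sym(\mathcal H_q\oplus\mathcal S_q)\otimes
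    \Sym(\mathcal N_q)^{G_q}
  \]
  as graded algebras, and $\mathcal N_q^{G_q}=\{0\}$. Thus every
  invariant of degree at most $\beta(r_k)$ is a polynomial in those
  listed in statement~\ref{it:equations}, and takes the same value at
  $p_k^+$ and $p_k^-$. By the definition of $\beta$, we get
  $p_k^+\in K_kp_k^-$.
\end{proof}

A reduced curve in $\hat\D_d$ that satisfies
statement~\ref{it:junction} will be called a \emph{reduced
  trajectory}.

\begin{example}\label{ex:ball-equations}
  We continue with Example~\ref{ex:ball-beta}. Using
  $\tr(\omega^\times\Omega)=-2\,\omega\cdot w$ and identifying the
  fibers of $\D^*$ with $\R^3$, we find that both Legendre maps are
  given by $m\,e_3\times b+Iw$. On $\D_d$ this vector is
  $((m+I)w^1,(m+I)w^2,Iw^3)$. There are no horizontal equations. The
  vertical and isotropy equations are, respectively,
  \[
    I\,w^3_{k-1}=I\,w^3_k\stext{and}
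    (m+I)^2\varrho_{k-1}=(m+I)^2\varrho_k .
  \]
  Without the second one, the speed of the center of the ball would
  be undetermined.
\end{example}

\section{Global version of the reduced equations of motion}
\label{sec:global}

The list of equations in Theorem~\ref{th:main} changes with the orbit
type of $r_k$. In this section we replace it, for proper actions, by a
single finite list of smooth equations. The dimension of $Q/G$ is the
largest dimension of its orbit type strata, that is,
$\max_q\dim S_q^{G_q}$.

\begin{theorem}\label{th:global}
  Let $G$ act properly on $Q$, let $\D\subset TQ$ be an invariant
  subbundle of rank $n$ and let $J:=\dim(Q/G)+2n+1$. There are
  invariant smooth functions $P_1,\ldots,P_J$ on $\D^*$, whose
  restrictions to each fiber are polynomials of degree at most
  $\sup\beta$, with the following property. For every symmetric system
  with variational constraints $\D$, the functions $P_j\circ\F^\pm$
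  induce smooth functions $\Phi_j^\pm$ on $R$, and a reduced curve
  $x_\cdot$ in $\hat\D_d$ is a reduced trajectory if and only if
  \begin{equation}\label{eq:global}
    \Phi_j^+(x_{k-1})=\Phi_j^-(x_k)\stext{for}
    1\leq j\leq J,\quad 1\leq k\leq N-1 .
  \end{equation}
\end{theorem}

\begin{proof}
  Let $\mathcal U\subset\D^*\oplus\D^*$ be the set of pairs of
  covectors that have the same base point and lie in different orbits.
  In view of~\eqref{eq:orbit}, it suffices to find functions as in the
  statement that separate every pair in $\mathcal U$.

  First we do this with countably many functions. By the facts
  recalled in Section~\ref{sec:proper}, $\beta$ takes finitely many
  values on the image of a tube. Choose a locally finite open cover
  $\{U_a\}$ of $Q/G$ such that $\beta$ is bounded on each $U_a$. A pair
  in $\mathcal U$ based at $q$ is separated by an element of
  $\Sym^l(\D_q)^{G_q}$ with $l\leq\beta(\pi(q))$. By
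  Lemma~\ref{le:extension}, this element extends to an invariant
  section of $\Sym^l(\D)$ supported over some $U_a$ that contains
  $\pi(q)$. The pairs separated by a section form an open set, so a
  sequence $B_1,B_2,\ldots$ of such sections separates all the pairs
  in $\mathcal U$.

  Multiplying the $B_i$ by small nonzero constants, we may assume that
  $\sum_iB_i$ converges absolutely and uniformly, with all its
  derivatives, on compact subsets of $\D^*$. For
  $t\in\mathcal T:=[0,1]^{\{1,\ldots,J\}\times\mathbb N}$ let
  \[
    P_j^t:=\sum\nolimits_it_{ji}B_i .
  \]
  These functions are smooth and invariant, and are jointly continuous
  in $t$ and the covector. Since $\{U_a\}$ is locally finite, the
  $B_i$ that do not vanish on a given fiber have bounded degrees. So
  $P_j^t$ restricts to a polynomial of degree at most $\sup\beta$ on
  each fiber.

  Next, countably many of the manifolds $\Sigma=S_q^{G_q}$ meet all
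  the orbits. Indeed, there are countably many orbit types, because
  $Q$ is covered by countably many tubes. Also, a closed subgroup of
  the compact group $G_q$ that is isomorphic to $G_q$ is all of it.
  Hence $GS_q^{G_q}$ is the set of points of the tube that have the
  orbit type of $q$, so it is open in the set of all points of that
  type. Second countability gives the claim.

  For one of these $\Sigma$ and an index $i$, let
  $\mathcal U_{\Sigma,i}$ be the open subset of
  $(\D^*\oplus\D^*)|_\Sigma$ where $B_i(p)\neq B_i(p')$. It is a
  manifold of dimension less than $J$. Let $\mathcal T_{\Sigma,i}$ be
  the set of $t$ for which some $(p,p')\in\mathcal U_{\Sigma,i}$
  satisfies $P_j^t(p)=P_j^t(p')$ for all $j$. This set is the
  projection of a closed subset of
  $\mathcal T\times\mathcal U_{\Sigma,i}$, so it is $\sigma$-compact,
  hence measurable. The equalities that define it can be written as
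  \[
    t_{ji}=-\sum_{l\neq i}t_{jl}\,\frac{B_l(p)-B_l(p')}{B_i(p)-B_i(p')},
    \qquad1\leq j\leq J .
  \]
  When the $t_{jl}$ with $l\neq i$ are fixed, they confine
  $(t_{1i},\ldots,t_{Ji})$ to the image of a smooth map
  $\mathcal U_{\Sigma,i}\to\R^J$, which has measure zero. By Fubini's
  theorem, $\mathcal T_{\Sigma,i}$ is null for the product of the
  Lebesgue measures. Choose $t$ outside all these countably many null
  sets. Every pair in $\mathcal U$ has a translate in some
  $\mathcal U_{\Sigma,i}$, so the functions $P_j:=P_j^t$ separate it.
\end{proof}

We do not claim that $J$ is minimal, and any invariant functions that
separate the orbits in each fiber can be used instead.

\begin{example}
  Let $G:=SO(3)$ act on $Q:=\R^3$, with $\D:=TQ$ and $f_d:=0$. The
  points of $R$ are determined by $a:=|q_0|^2$, $b:=q_0\cdot q_1$ and
  $c:=|q_1|^2$. If $L_d=\ell(a,b,c)$, then
  $\F^+=\ell_bq_0+2\ell_cq_1$ and $\F^-=-2\ell_aq_0-\ell_bq_1$. The
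  functions $q\cdot p$ and $|p|^2$ separate the orbits in every fiber
  of $T^*Q$, so the reduced equations are $c_{k-1}=a_k$ and
  \begin{align*}
    (b\ell_b+2c\ell_c)(x_{k-1})&=-(2a\ell_a+b\ell_b)(x_k),\\
    (a\ell_b^2+4b\ell_b\ell_c+4c\ell_c^2)(x_{k-1})
    &=(4a\ell_a^2+4b\ell_a\ell_b+c\ell_b^2)(x_k).
  \end{align*}
  They remain valid for radial motions and for motions through the
  origin.
\end{example}

\section{Reconstruction}\label{sec:reconstruction}

In this section we determine all the trajectories over a given reduced
trajectory. For $m\in Q\times Q$, equivariance gives
$G_m\subset G_{\F^-(m)}$. The index of this subgroup depends only on
$x=[m]$, and we denote it by $\iota(x)$.

\begin{theorem}\label{th:reconstruction}
  Let $G$ be any symmetry group of $(Q,L_d,\D,\D_d,f_d)$, let
  $x_\cdot$ be a reduced trajectory and let $(q_0,q_1)$ represent
  $x_0$.
  \begin{enumerate}
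  \item\label{it:rec-all} Let $(q_0,\ldots,q_k)$, $1\leq k<N$, be a
    trajectory that lifts $(x_0,\ldots,x_{k-1})$ and let
    $p_k:=\F^+(q_{k-1},q_k)$. The points $q_{k+1}$ that extend it to a
    trajectory lifting $(x_0,\ldots,x_k)$ form exactly one orbit of
    $G_{p_k}$. In particular, some trajectory that lifts $x_\cdot$
    starts at $(q_0,q_1)$.
  \item\label{it:rec-finite} If the action is proper and
    $\F^-|_{\D_d}$ is locally injective, the number of such
    trajectories is finite and equals $\prod_{k=1}^{N-1}\iota(x_k)$.
  \item\label{it:rec-unique} If $\F^-|_{\D_d}$ is injective, there is
    exactly one such trajectory. In this case $x_0$ determines
    $x_\cdot$, and reduction is a bijection from the $G$-orbits of
    trajectories to the reduced trajectories.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By~\eqref{eq:step}, there is a representative $(q_k,b)$ of $x_k$
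  with $\F^-(q_k,b)=p_k$. The other representatives that start at
  $q_k$ are $(q_k,hb)$ with $h\in G_{q_k}$, and they
  satisfy~\eqref{eq:dla} if and only if $hp_k=p_k$. This proves
  item~\ref{it:rec-all}, and shows that the orbit in question has
  $\iota(x_k)$ elements.

  Under the hypotheses of item~\ref{it:rec-finite}, the set
  $G_{p_k}(q_k,b)$ is compact. It is also discrete, because it lies in
  a fiber of a locally injective map. So $\iota(x_k)$ is finite, and
  the count follows from item~\ref{it:rec-all}.

  Under the hypothesis of item~\ref{it:rec-unique},
  equation~\eqref{eq:dla} shows that a trajectory is determined by its
  first two points. Together with item~\ref{it:rec-all}, this gives
  the uniqueness of the lift and shows that $x_0$ determines
  $x_\cdot$. If two trajectories have the same reduction, a translate
  of one of them has the same first two points as the other, and so
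  coincides with it.
\end{proof}

\begin{example}
  For the rolling ball, Example~\ref{ex:ball-equations} shows that
  $\F^-|_{\D_d}$ is injective. The lifts of a reduced trajectory may
  rotate $w$ about $e_3$ arbitrarily at each step.
  Condition~\eqref{eq:step} selects the lift with $w$ constant, which
  is $(a_k,A_k)=(a_0+kb,\Omega^kA_0)$.
\end{example}

\section{Optimality of the reduced equations of motion}
\label{sec:optimality}

In this section we show that neither the degree nor the hypothesis in
Theorem~\ref{th:main} can be improved. A competing set of equations
need not have the separated form~\eqref{eq:reduced}, so the minimality
in the definition of $\beta$ does not settle the question.

\subsection{Equations for an orbit relation}

\begin{lemma}\label{le:moments}
  Let $\mu$ and $\nu$ be probability measures on a finite dimensional
  real vector space $V$, with compact supports $X$ and $Y$, such that
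  $\int f\,d\mu=\int f\,d\nu$ for all polynomials $f$ of degree at
  most $d$. If a polynomial $F$ on $V\times V$ of total degree at most
  $d$ vanishes on $X\times X$ and on $Y\times Y$, then it vanishes on
  $X\times Y$.
\end{lemma}

\begin{proof}
  Let $\mathcal P_e$ be the space of polynomials on $V$ of degree at
  most $e$, and let $\mathcal I$ be the ideal of polynomials that
  vanish on $X$. Build a basis of $\mathcal P_d$ degree by degree. At
  step $e$, first add elements that complete a basis of
  $\mathcal I\cap\mathcal P_{e-1}$ to one of
  $\mathcal I\cap\mathcal P_e$. These are independent modulo
  $\mathcal P_{e-1}$, so we can then complete to a basis of
  $\mathcal P_e$. The basis elements that are not in $\mathcal I$ are
  linearly independent as functions on $X$.

  Expand $F(p,p')$ in products $f(p)g(p')$ of basis elements with
  $\deg f+\deg g\leq d$. As $F$ vanishes on $X\times X$, no product
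  with both factors outside $\mathcal I$ occurs. Hence $F=A+B$, where
  \[
    A(p,p')=\sum\nolimits_ia_i(p)f_i(p'),\qquad
    B(p,p')=\sum\nolimits_jg_j(p)b_j(p'),
  \]
  $a_i,b_j\in\mathcal I$, $\deg a_i+\deg f_i\leq d$ and
  $\deg g_j+\deg b_j\leq d$.

  For any $i$ and $j$, the degrees of $a_ig_j$ and $f_ib_j$ add up to
  at most $2d$. So one of these polynomials belongs to
  $\mathcal I\cap\mathcal P_d$ and, therefore, has zero integral for
  $\nu$. Thus
  \[
    \iint AB\,d\nu\,d\nu
    =\sum_{i,j}\int a_ig_j\,d\nu\int f_ib_j\,d\nu=0 .
  \]
  Since $A=-B$ on $Y\times Y$, it follows that $B$ vanishes on
  $Y\times Y$.

  Fix $p'\in Y$. If $2\deg b_j\leq d$, then
  $\int b_j^2\,d\nu=\int b_j^2\,d\mu=0$, so $b_j(p')=0$. For the other
  indices, $2\deg g_j<d$. Hence $B(\cdot,p')^2\in\mathcal P_d$ and
  \[
    \int B(\cdot,p')^2\,d\mu=\int B(\cdot,p')^2\,d\nu=0 .
  \]
  So $B$ vanishes on $X\times Y$. So does $A$, because
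  $a_i\in\mathcal I$.
\end{proof}

\begin{proposition}\label{prop:relation}
  Let $V$ be a representation of a compact Lie group $K$ and let
  $d\geq1$. Then $\mathcal O(K,V)$ is the common zero set of a family
  of polynomials of degree at most $d$ if and only if
  $d\geq\beta(K,V)$.
\end{proposition}

\begin{proof}
  If $d\geq\beta(K,V)$, use the polynomials $P(p)-P(p')$ with $P$
  invariant of degree at most $d$. Conversely, suppose that such a
  family is given, and that $p$ and $p'$ are not separated by the
  invariants of degree at most $d$. Let $\mu$ and $\nu$ be the images
  of the Haar probability measure under $h\mapsto hp$ and
  $h\mapsto hp'$. The $K$-average $\bar f$ of a polynomial $f$ of
  degree at most $d$ is an invariant of degree at most $d$, so
  $\int f\,d\mu=\bar f(p)=\bar f(p')=\int f\,d\nu$. Each member of the
  family vanishes on $Kp\times Kp$ and on $Kp'\times Kp'$, hence at
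  $(p,p')$ by Lemma~\ref{le:moments}. Therefore $p'\in Kp$.
\end{proof}

\subsection{The degree of the reduced equations}

Fix a proper action and an invariant subbundle $\D$. Let $\Lambda$ be
the vector space of invariant $1$-forms on $Q\times Q$, and let
$\Lambda_0$ be the subspace of differentials of invariant functions.
They consist of the forms $\alpha$ of all the symmetric systems and of
the unforced ones, respectively. For a composable pair $(x,y)$ let
\[
  Z(x,y):=\{\alpha\in\Lambda:\hat\F^+(x)=\hat\F^-(y)\}.
\]
For any kinematic constraints that allow $x$ and $y$, this is the set
of $\alpha$ for which $(x,y)$ is the reduction of a trajectory. Any
reduced equations of motion have to define this set.

\begin{definition}
  A function on a real vector space is a \emph{polynomial of degree at
    most $d$} if its restriction to each finite dimensional subspace
  is one. We let $\deg(x,y)$ be the least $d\geq1$ such that $Z(x,y)$
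  is the common zero set of a family of polynomials of degree at most
  $d$ on $\Lambda$. We define $\deg_0(x,y)$ in the same way for the
  subset $Z(x,y)\cap\Lambda_0$ of $\Lambda_0$.
\end{definition}

These equations may be infinite in number, involve derivatives of any
order, mix the two steps and depend arbitrarily on $(x,y)$.
Theorem~\ref{th:main} gives
\begin{equation}\label{eq:upper}
  \deg_0(x,y)\leq\deg(x,y)\leq\beta(r)
\end{equation}
for every pair that is composable over $r$.

Recall that a representation $V$ of a compact Lie group $K$ has a
\emph{principal isotropy group} $H$: the vectors whose isotropy group
is conjugate to $H$ form an open dense set, and every orbit meets
$V^H$. Let $\Gamma$ be the normalizer of $H$ in $K$. The
Luna--Richardson theorem states that restriction is an isomorphism of
graded algebras
\begin{equation}\label{eq:LR}
  \R[V]^K\longrightarrow\R[V^H]^\Gamma
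\end{equation}
(see~\cite{LR} and, for real representations of compact
groups,~\cite{Str,ADGK}).

\begin{theorem}\label{th:degree}
  Let $G$ act properly on $Q$, let $q\in Q$, $r:=\pi(q)$ and
  $K:=G_q$, and let $H$ be a principal isotropy group of $K$ in
  $\D_q$. Assume that $x=[q_0,q]$ and $y=[q,q_2]$ are distinct, and
  that $K\cap G_{q_0}$ and $K\cap G_{q_2}$ are conjugate in $K$ to
  subgroups of $H$. Then
  \[
    \deg(x,y)=\beta(r).
  \]
  If, in addition, the Lie algebras of $G_{q_0}$ and $G_{q_2}$ are
  contained in that of $K$, then $\deg_0(x,y)=\beta(r)$.
\end{theorem}

\begin{proof}
  Replacing $q_0$ and $q_2$ by translates under $K$ changes neither
  $x$, $y$ nor the hypotheses. So we may assume that $G_{(q_0,q)}$ and
  $G_{(q,q_2)}$ are contained in $H$. Let $V:=\D_q^*$, which is
  isomorphic to $\D_q$ as a representation. We construct a linear map
  $\lambda:V^H\times V^H\to\Lambda$ such that the Legendre maps of
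  $\lambda(p,p')$ satisfy
  \begin{equation}\label{eq:prescribed}
    \F^+(q_0,q)=p\stext{and}\F^-(q,q_2)=p'.
  \end{equation}

  The diagonal action is proper and $x\neq y$, so these two orbits
  have disjoint invariant neighborhoods $U_x$ and $U_y$. Given
  $p\in V^H$, extend it by zero on $\D_q^\perp$ to an $H$-fixed
  covector $\tilde p\in T_q^*Q$. Then
  $(0,\tilde p)\in T^*_{(q_0,q)}(Q\times Q)$ is fixed by
  $G_{(q_0,q)}$. By Lemma~\ref{le:extension}, it is the value of an
  invariant $1$-form supported in $U_x$. Do this for the elements of a
  basis of $V^H$, and likewise with $(-\tilde p',0)$ at $(q,q_2)$ and
  $U_y$. Extending linearly gives $\lambda$.

  Under the additional hypothesis, $\lambda$ can be chosen with values
  in $\Lambda_0$. Write $\xi_Q$ for the generator of
  $\xi\in\mathfrak g$. Since $\xi_Q(q_0)=0$ implies $\xi_Q(q)=0$, there
  is $\eta\in T^*_{q_0}Q$ with
  \[
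    \eta(\xi_Q(q_0))+\tilde p(\xi_Q(q))=0\stext{for all}\xi\in\mathfrak g .
  \]
  The solutions $\eta$ form an affine space that is preserved by the
  compact group $G_{(q_0,q)}$, so by averaging we may take $\eta$
  fixed by it. By Lemma~\ref{le:extension}, $(\eta,\tilde p)$ is the
  differential of an invariant function supported in $U_x$. The same
  argument applies at $(q,q_2)$, and we use these differentials to
  define $\lambda$.

  Let $d$ be $\deg(x,y)$ in the first case and $\deg_0(x,y)$ in the
  second. By~\eqref{eq:prescribed},
  \[
    \lambda^{-1}(Z(x,y))=\{(p,p')\in V^H\times V^H:p'\in Kp\}
    =\mathcal O(\Gamma,V^H).
  \]
  The second equality holds by~\eqref{eq:LR}, because the invariants
  of a compact group separate its orbits. As $\lambda$ is linear, this
  set is defined by polynomials of degree at most $d$.
  Proposition~\ref{prop:relation} gives $\beta(\Gamma,V^H)\leq d$.

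  Now take two distinct $K$-orbits in $V$. They meet $V^H$ in distinct
  $\Gamma$-orbits, which are separated by a $\Gamma$-invariant of
  degree at most $d$. By~\eqref{eq:LR}, this is the restriction of a
  $K$-invariant of degree at most $d$. Hence $\beta(r)\leq d$,
  and~\eqref{eq:upper} completes the proof.
\end{proof}

\begin{corollary}\label{cor:degree}
  For every proper action, every invariant $\D$ and every $r\in Q/G$,
  the maximum of $\deg(x,y)$ over the pairs composable over $r$ is
  $\beta(r)$. It is attained with arbitrarily short steps. The same
  holds for $\deg_0$ if $Q$ is connected and some isotropy group is
  finite.
\end{corollary}

\begin{proof}
  Take a nonzero $v\in\D_q$ with isotropy group $H$, and let
  $q_0:=\exp_q(-\epsilon v)$ and $q_2:=\exp_q(2\epsilon v)$ for an
  invariant metric. Since $\exp_q$ is $K$-equivariant and injective
  near $0$, for small $\epsilon>0$ we have
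  $K\cap G_{q_0}=K\cap G_{q_2}=H$. Also $x\neq y$, because the two
  steps have different lengths. So Theorem~\ref{th:degree} applies.
  Its first two hypotheses are open conditions on $(q_0,q_2)$, because
  $R$ is Hausdorff and by the slice theorem for $K$. If $Q$ is
  connected and some isotropy group is finite, the principal orbit
  theorem shows that the points with finite isotropy are dense. Moving
  $q_0$ and $q_2$ to such points gives the additional hypothesis.
\end{proof}

\begin{remark}
  The pairs above can be made compatible with the usual kinematic
  constraints. Suppose that $\{q':(q',q)\in\D_d\}$ and
  $\{q':(q,q')\in\D_d\}$ are submanifolds through $q$ with tangent
  space $\D_q$. They are $K$-invariant, and their own exponential maps
  produce distinct $x,y\in\hat\D_d$ with $\deg(x,y)=\beta(r)$.
\end{remark}

We do not know whether the maximum of $\deg_0$ is $\beta(r)$ for every
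proper action. However, if the equations are required to be fixed
polynomials in the two momenta, unforced systems need degree
$\beta(r)$ for every proper action. This is part of the next result,
which also determines when the equivalence of~\cite{FTZ} holds for all
lifts.

\begin{proposition}\label{prop:unforced}
  Let $G$ act properly on $Q$, let $\D$ be invariant, $q\in Q$ and
  $r:=\pi(q)$. Consider all the symmetric systems
  $(Q,L_d,\D,Q\times Q,0)$ and all the curves $(q_0,q,q_2)$.
  \begin{enumerate}
  \item Suppose that a fixed family of polynomials of degree at most
    $d$ on $\D_q^*\times\D_q^*$, with $d\geq1$, vanishes at
    $(\F^+(q_0,q),\F^-(q,q_2))$ exactly when the reduction of the
    curve is a reduced trajectory. Then $d\geq\beta(r)$.
  \item Whether such a curve is a trajectory depends only on its
    reduction, for all these systems, if and only if $G_q$ acts
    trivially on $\D_q$.
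  \end{enumerate}
\end{proposition}

\begin{proof}
  Use an invariant metric to identify $\D_q$ with $\D_q^*$. An
  invariant cutoff gives an invariant smooth function $L^0$ equal to
  $\frac12\dist^2$ near $(q,q)$. Given $p,p'\in\D_q$, let $s>0$ be
  large, and take $L_d:=sL^0$, $q_0:=\exp_q(-p/s)$ and
  $q_2:=\exp_q(p'/s)$. By the first variation formula,
  \eqref{eq:prescribed} holds. So the zero set of the family in the
  first item is $\mathcal O(G_q,\D_q^*)$, and
  Proposition~\ref{prop:relation} applies.

  If $hp\neq p$ for some $h\in G_q$, take $p':=p$. Then $(q_0,q,q_2)$
  is a trajectory, while $(q_0,q,hq_2)$ has the same reduction and is
  not one. If $G_q$ acts trivially on $\D_q$, then~\eqref{eq:dla}
  and~\eqref{eq:orbit} are the same condition at $q$.
\end{proof}

\subsection{Isotropy with noncompact orbits}

The hypothesis $\beta<\infty$ is the weakest condition on the isotropy
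representation that guarantees the existence of continuous reduced
equations.

\begin{proposition}\label{prop:noncompact}
  Let $V$ be a representation of a Lie group $G$ with
  $\beta(G,V)=\infty$. There are a $G$-manifold $Q$, an invariant
  subbundle $\D$, a fixed point $q$ with $\D_q^*=V$, a pair $(x,y)$
  composable over $\pi(q)$ and a finite dimensional space of invariant
  lagrangians in which those that make $(x,y)$ a reduced trajectory
  (with $f_d=0$ and $\D_d=Q\times Q$) do not form a closed set. Hence
  no equations that are continuous in the lagrangian describe the
  reduced dynamics.
\end{proposition}

\begin{proof}
  Let $e_1,\ldots,e_n$ be a basis of $V$. Take $Q:=V^*\times V^n$ with
  the diagonal action, and let $\D$ be tangent to the first factor. Set
  $q:=0$ and $q_0=q_2:=(0,e_1,\ldots,e_n)$. For $a,b\in\R^n$, the
  lagrangian
  \[
    L_d\big((\zeta,v_\cdot),(\zeta',v'_\cdot)\big):=
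    \sum\nolimits_ia_i\,\zeta'(v_i)-\sum\nolimits_ib_i\,\zeta(v_i')
  \]
  is invariant, with $\F^+(q_0,q)=\sum_ia_ie_i$ and
  $\F^-(q,q_2)=\sum_ib_ie_i$. By~\eqref{eq:orbit}, the set of $(a,b)$
  for which $([q_0,q],[q,q_2])$ is a reduced trajectory is
  $\mathcal O(G,V)$. It is not closed, by Lemma~\ref{le:beta}.
\end{proof}

\section{Reduced equations of motion: two special cases}
\label{sec:cases}

In this section we write the equations of Theorem~\ref{th:main} for
unforced systems in two situations where they can be compared with
known ones.

\subsection{Principal bundle case}

If $\pi:Q\to Q/G$ is a principal bundle, junctions are unique, the
sets $\Delta^\pm$ are single points and $\mathcal N=\{0\}$. So
statements~\ref{it:junction} and~\ref{it:minimax} of
Theorem~\ref{th:main} are the same linear principle, and there are no
isotropy equations. All the lifts of a reduced curve are translates of
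one another, so one of them is a trajectory if and only if all are.

Suppose, as in~\cite{FTZ}, that we have a connection whose horizontal
lift $h^q$ maps $d\pi(\D_q)$ onto $\mathcal H_q$. Suppose also that
the steps of $q_\cdot$ lie in the domain of an affine discrete
connection form $\mathcal A_d$, which is a $G$-valued map with
$\mathcal A_d(g_0q_0,g_1q_1)=g_1\mathcal A_d(q_0,q_1)g_0^{-1}$. Write
\[
  L_d(q_0,q_1)=\check L_d(q_0,\mathcal A_d(q_0,q_1),\pi(q_1)),
\]
let $w_k:=\mathcal A_d(q_k,q_{k+1})$, and use a superscript $k$ for
evaluation on the step $(q_k,q_{k+1})$. For
$\varepsilon_k:=\F^+(q_{k-1},q_k)-\F^-(q_k,q_{k+1})$, the chain rule
gives, on $d\pi(\D_{q_k})$,
\[
  \varepsilon_k\circ h^{q_k}
  =D_1\check L_d^{k}\circ h^{q_k}+D_3\check L_d^{k-1}
  +\big(D_2\check L_d^{k}\,D_1\mathcal A_d^{k}
  +D_2\check L_d^{k-1}D_2\mathcal A_d^{k-1}\big)\circ h^{q_k}.
\]
The invariance of $L_d$ gives $-D_1L_d(\xi_Q)=D_2L_d(\xi_Q)$. Hence,
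when $\xi_Q(q_k)\in\D_{q_k}$,
\[
  \varepsilon_k(\xi_Q(q_k))
  =D_2\check L_d^{k-1}(\xi w_{k-1})-D_2\check L_d^{k}(\xi w_k).
\]
These are the forms $\phi$ and $\psi$ of~\cite[Thm.~5.11]{FTZ}. Our
horizontal and vertical equations state that they vanish, so that
theorem is the principal bundle case of Theorem~\ref{th:main}.

\subsection{Homogeneous case}

Let $Q:=G/K$ with $K$ compact, $o:=eK$ and
$\mathfrak d:=\D_o\subset\mathfrak g/\mathfrak k$. Then
$R=K\backslash G/K$ and $L_d(g_0o,g_1o)=\ell(g_0^{-1}g_1)$ for a
$K$-biinvariant function $\ell$. The class $KgK$ is represented by
$(g^{-1}o,o)$ and by $(o,go)$. Evaluating $\F^+$ on the first pair and
$\F^-$ on the second gives the elements of $\mathfrak d^*$ defined by
\[
  \mu^+(g)(\xi):=\frac{d}{dt}\Big|_{t=0}\ell(g\exp(t\xi))\stext{and}
  \mu^-(g)(\xi):=\frac{d}{dt}\Big|_{t=0}\ell(\exp(t\xi)g).
\]
Thus a sequence $x_k=Kg_kK$ in $\hat\D_d$ is a reduced trajectory if
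and only if
\[
  P(\mu^+(g_{k-1}))=P(\mu^-(g_k))
\]
for all $k$ and all the $K$-invariant polynomials $P$ on
$\mathfrak d^*$ of degree at most $\beta(K,\mathfrak d^*)$. For
$K=\{e\}$ these are the discrete Euler--Poincar\'e--Suslov equations
of~\cite{FZ,MP}. Example~\ref{ex:ball-equations} is an instance with
$K=SO(2)$.

\end{document}
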